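\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bd}{\partial}
\newcommand{\ori}{\varepsilon}
\newcommand{\sm}{\setminus}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\zero}{zero}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A Short Proof of Reciprocity in Cell Complexes]{A Short Proof of Reciprocity for Colorings, Tensions and Flows in Cell Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{cell complex, reciprocity, quasipolynomial, colorings, flows, tensions}
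\subjclass[2020]{05A15, 05C15, 05C21, 52C35}

\begin{abstract}
Beck, Breuer, Godkin and Martin used Ehrhart theory to interpret the chromatic, tension and flow quasipolynomials of a cell complex at negative integers. We derive their three modular reciprocity theorems from one half-page induction, which involves no polytopes, M\"obius functions or Euler characteristics. The versions that they obtained for totally unimodular complexes come out for all complexes. With a different base case, the same induction proves the three integral reciprocity theorems.
\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary explanation of what the coloring, tension and flow functions of a cell complex count at negative integers. The model is the case of graphs.

Let $G$ be a graph with chromatic polynomial $\chi_G$. Stanley~\cite{Stanley} showed, in an equivalent form, that $|\chi_G(-k)|$ is the number of ways to color the vertices with $k$ colors and then orient the monochromatic edges acyclically. Breuer and Sanyal~\cite{BS} found the dual statement: up to sign, the flow polynomial at $-k$ counts the ways to choose a flow with values in $\Z_k=\Z/k\Z$, contract its support, and give the remaining edges a totally cyclic orientation. Both results can be proved by deletion and contraction.

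Beck, Breuer, Godkin and Martin~\cite{BBGM} replaced the graph by a cell complex~$X$. Their main results are reciprocity theorems for the functions
\[
\chi^*_X(k),\qquad \tau^*_X(k),\qquad \varphi^*_X(k),
\]
which count proper colorings, nowhere-zero tensions and nowhere-zero flows over~$\Z_k$. Contracting a cell requires an entry $\pm1$ in the boundary matrix, so the induction for graphs is unavailable. The proof in \cite[\S5]{BBGM} instead slices a cube into polytopes, applies Ehrhart--Macdonald reciprocity, and matches boundary lattice points with partial orientations, with the help of the corresponding theory over~$\Z$. This is carried out for flows and again for tensions. Two further arguments recover the graph-like statements when $X$ is totally unimodular.

In Section~\ref{sec:systems}, we restore the induction by never contracting anything. A condition $e(x)\ne0$ is either dropped or replaced by the equation $e(x)=0$. When only equations remain, reciprocity is the identity $\gcd(-k,a)=\gcd(k,a)$. The inductive step is the observation that a hyperplane meeting an open convex set cuts it in two. Section~\ref{sec:modular} reads off the modular theorems of~\cite{BBGM}, including their graph-like forms, for which no hypothesis on $X$ is needed.

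In Section~\ref{sec:integral}, we turn to the analogous functions
\[
\chi_X(k),\qquad \tau_X(k),\qquad \varphi_X(k)
\]
for integer values in $\{-k+1,\dots,k-1\}$. Only the base case changes. It follows at once from Ehrhart--Macdonald reciprocity, but we prove it directly. We also correct a shift by one in the integral statements of~\cite{BBGM}.

Apart from the work on graphs, two earlier approaches are close to ours. Wang~\cite[\S2.2]{Wang} obtained reciprocity for integral arrangements modulo large primes from a convolution formula on the intersection poset and Zaslavsky's region count~\cite{Zas}. Hasebe, Miyatani and Yoshinaga~\cite{HMY} explained reciprocity for graphs through Euler characteristics of semialgebraic sets. In that spirit, the modular coloring theorem can also be extracted from the Euler characteristic formula of Liu, Tran and Yoshinaga~\cite{LTY}, applied to the group $\Z_k\times\R$. The proof below treats every modulus and uses none of these tools. We quote only the Smith normal form and, to translate the word ``acyclic'', Gordan's theorem.

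\section{Background}

Let $X$ be a finite cell complex of dimension $d$. Write $F$ for its set of $m$ facets ($d$-cells), $R$ for its set of $n$ ridges ($(d-1)$-cells), $\bd$ for its $n\times m$ top boundary matrix, and $\rho$ for the rank of $\bd$. Everything below is valid for an arbitrary integer matrix $\bd$. A facet is a \emph{loop} if its column is zero, and a \emph{coloop} if its column lies outside the real span of the others.

The following terms are those of~\cite{BBGM}, with coefficients in $\Z$, $\Z_k$ or $\R$. A \emph{coloring} is a row vector $c$ indexed by $R$, and it is \emph{proper} if $c\bd$ is nowhere zero. A \emph{flow} is a vector $w$ with $\bd w=0$. A \emph{tension} is a vector orthogonal to all flows. For a vector $w$ indexed by $F$, we let $\zero(w)=\{f: w_f=0\}$ and $\supp(w)=F\sm\zero(w)$.

\subsection{Linear Congruences}

A function on $\Z^j$ is a \emph{quasipolynomial} if, for some period $\mu\ge1$, it agrees with a polynomial on each coset of $\mu\Z^j$. In one variable, the values at positive integers determine all values, and the values at positive odd integers determine those at all odd integers.

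By the Smith normal form, an integer matrix $M$ of rank $r$ can be made diagonal, with nonzero entries $a_1,\dots,a_r>0$, by row and column operations invertible over~$\Z$. Hence, if $M$ has $N$ columns,
\begin{equation}\label{eq:smith}
\bigl|\{x\in\Z_k^N: Mx=0\}\bigr| = k^{N-r}\prod_{i=1}^r\gcd(k,a_i).
\end{equation}
The product of gcds is a positive, periodic, even function of $k\in\Z$.

\begin{lemma}\label{lem:tension}
Over $\R$ and over $\Z_k$, the tensions are the vectors $c\bd$.
\end{lemma}

\begin{proof}
Over $\R$ this is linear algebra. Over $\Z_k$, the claim is that a row vector annihilating $\ker\bd$ lies in the row space. Invertible row and column operations preserve this claim, so we may take $\bd$ diagonal and consider one coordinate, with diagonal entry $a$ (possibly $0$). If $g=\gcd(k,a)$, then the annihilator of $a$ is $(k/g)\Z_k$, whose annihilator is $g\Z_k=a\Z_k$.
\end{proof}

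\subsection{Orientations}

An \emph{orientation} is a vector $\ori\in\{\pm1\}^F$. It is \emph{totally cyclic} if some flow $w$ has $\ori_fw_f>0$ for all $f$. It is \emph{acyclic} if no nonzero flow has $\ori_fw_f\ge0$ for all $f$. Integer and real flows give the same notions, because rational points are dense in the space of real flows vanishing on any given set of facets.

Let $S\subseteq F$ and $Z=F\sm S$. The \emph{deletion} $X\sm S$ is given by the columns of $\bd$ indexed by $Z$. The \emph{contraction} $X/S$ is given by the same columns, taken modulo the real span of the columns in $S$. We use $X/S$ only to state results, and only through its real flows, which are the restrictions to $Z$ of the real flows of $X$. For totally unimodular $X$, these are also the real flows of the complex $X/S$ constructed by pivoting in~\cite{BBGM}.

The next lemma is the usual dictionary between orientations and sign vectors; for graphs, see Greene and Zaslavsky~\cite{GZ}.

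\begin{lemma}\label{lem:signs}
Let $S\subseteq F$, $Z=F\sm S$ and $\sigma\in\{\pm1\}^Z$.
\begin{enumerate}[{\rm(a)}]
\item Some real flow of $X$ has signs $\sigma$ on $Z$ if and only if $\sigma$ is a totally cyclic orientation of $X/S$. If $X$ has no coloops, this holds if and only if $\sigma$ extends to a totally cyclic orientation of $X$.
\item Some real tension of $X$ has signs $\sigma$ on $Z$ if and only if $\sigma$ is an acyclic orientation of $X\sm S$. If $X$ has no loops, this holds if and only if $\sigma$ extends to an acyclic orientation of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim of (a) is the definition. Gordan's theorem~\cite{Gordan} says that, for a real matrix $M$, some vector $cM$ has all entries positive if and only if $Mw=0$ has no nonzero solution $w\ge0$. Applying it to the columns $\sigma_f\bd_f$, $f\in Z$, gives the first claim of (b). If there are no coloops (respectively, loops), then no coordinate vanishes identically on the space of real flows (respectively, tensions). A small perturbation within that space then makes a vector nowhere zero while keeping its signs $\sigma$. Together with the first claims for $S=\emptyset$, this gives the second claims.
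\end{proof}

\section{Counting Functions of Linear Systems}\label{sec:systems}

In this section we prove reciprocity for linear forms of which some must vanish and the others must not. Such systems are the truncated arrangements of Chen and Wang~\cite{CW}, who proved that the function $p$ below is a quasipolynomial, extending Kamiya, Takemura and Terao~\cite{KTT}. The recurrence for $p$ is the known deletion--contraction for lists in finitely generated Abelian groups~\cite{DM,BM}, a setting that Delucchi and Moci~\cite{DeM} connected with cell complexes. What we add is the matching recurrence for signed solutions. It adapts Zaslavsky's deletion--restriction argument for regions~\cite{Zas}.

\begin{definition}
A \emph{system} is a pair $(A,E)$ of finite lists of linear forms in $N$ variables with integer coefficients. Zero forms and repetitions are allowed. Put
\[
V=\{v\in\R^N: a(v)=0\text{ for all }a\in A\}.
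\]
A sign vector $\sigma\in\{\pm1\}^Z$, where $Z\subseteq E$, is \emph{realizable} if the set
\[
C(\sigma)=\{v\in V:\sigma_e\,e(v)>0\text{ for all }e\in Z\}
\]
is nonempty. This set is convex and open in $V$. The empty sign vector is realizable.

Fix a \emph{palette}, that is, a finite subset $K$ of an Abelian group. A \emph{solution} is a vector $x\in K^N$ with $a(x)=0$ for all $a\in A$. It is \emph{proper} if $e(x)\ne0$ for all $e\in E$. A \emph{signed solution} is a pair $(x,\sigma)$, where $x$ is a solution and $\sigma$ is a realizable sign vector on $\{e\in E:e(x)=0\}$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $p(k)$ and $q(k)$ be the numbers of proper and of signed solutions of a system $(A,E)$ over the palette $\Z_k$. Then $p$ is a quasipolynomial, and
\[
p(-k)=(-1)^{\dim V}q(k)\qquad\text{for all }k\ge1.
\]
\end{theorem}

\begin{proof}
We use induction on $|E|$, for all $A$ at once. If $E$ is empty, then $p$ and $q$ both count all solutions, and the claim follows from~\eqref{eq:smith}, where $N-r=\dim V$.

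Otherwise choose $e\in E$. Let $p',q'$ belong to the system $(A,E\sm e)$, and let $p'',q''$ belong to $(A\cup e,E\sm e)$, whose real space is $V''=V\cap\ker e$. Clearly
\begin{equation}\label{eq:p}
p=p'-p'',
\end{equation}
so $p$ is a quasipolynomial.

Call a signed solution $(x,\sigma)$ of $(A,E\sm e)$ \emph{special} if $e(x)=0$ and $C(\sigma)$ meets~$V''$. The special pairs are exactly the signed solutions of $(A\cup e,E\sm e)$, so there are $q''$ of them. Every signed solution of $(A,E)$ extends a unique signed solution $(x,\sigma)$ of $(A,E\sm e)$, obtained by forgetting the sign of $e$ if it has one. We count the extensions of $(x,\sigma)$.
\begin{itemize}
\item If $(x,\sigma)$ is not special, there is one. Indeed, either $e(x)\neq0$ and no sign is needed, or $e$ has no zero on the convex set $C(\sigma)$ and its sign is forced.
\item If $(x,\sigma)$ is special and $V''\ne V$, there are two, since the open set $C(\sigma)$ meets the hyperplane $V''$ and therefore both of its sides.
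\item If $(x,\sigma)$ is special and $V''=V$, there are none, since $e$ needs a sign but vanishes on $V$.
\end{itemize}
Thus $q=q'+q''$ if $\dim V''=\dim V-1$, and $q=q'-q''$ if $\dim V''=\dim V$. In both cases, by induction and~\eqref{eq:p},
\begin{align*}
(-1)^{\dim V}q(k)&=(-1)^{\dim V}q'(k)-(-1)^{\dim V''}q''(k)\\
&=p'(-k)-p''(-k)=p(-k).\qedhere
\end{align*}
\end{proof}

\begin{example}
The real projective plane with one cell in each dimension has $\bd=[2]$. Its colorings are described by $A=\emptyset$ and $E=(2x)$. Here $V=\R$, and
\[
p(k)=k-\gcd(k,2),\qquad q(k)=k+\gcd(k,2).
\]
Its flows are described by $A=(2x)$ and $E=(x)$. Here $V''=V=0$, and $p(k)=q(k)=\gcd(k,2)-1$.
\end{example}

\section{Modular Reciprocity}\label{sec:modular}

We now specialize Theorem~\ref{thm:main}. Theorem~\ref{thm:flow} contains Theorem~5.2 and Corollary~5.5 of~\cite{BBGM}, Theorem~\ref{thm:color} contains Theorem~5.9, and Theorem~\ref{thm:ten} contains Theorem~5.6 and Corollary~5.8. The two corollaries are proved there for totally unimodular complexes without coloops or loops, respectively. Here $X$ is arbitrary and $k\ge1$.

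\subsection{Modular Flow Reciprocity}

\begin{theorem}\label{thm:flow}
The function $\varphi^*_X$ is a quasipolynomial, and $(-1)^{m-\rho}\varphi^*_X(-k)$ counts the pairs $(w,\sigma)$ of a $\Z_k$-flow $w$ and a totally cyclic orientation $\sigma$ of $X/\supp(w)$. If $X$ has no coloops, these $\sigma$ are the sign vectors on $\zero(w)$ that extend to totally cyclic orientations of $X$.
\end{theorem}

\begin{proof}
Let $A$ consist of the rows of $\bd$, and $E$ of the $m$ coordinate forms. Then $V$ is the real flow space, of dimension $m-\rho$, and $p=\varphi^*_X$. Apply Theorem~\ref{thm:main} and Lemma~\ref{lem:signs}(a).
\end{proof}

\subsection{Modular Coloring Reciprocity}

\begin{theorem}\label{thm:color}
The function $\chi^*_X$ is a quasipolynomial, and $(-1)^n\chi^*_X(-k)$ counts the pairs $(c,\sigma)$ of a $\Z_k$-coloring $c$ and an acyclic orientation $\sigma$ of $X\sm\supp(c\bd)$. If $X$ has no loops, these $\sigma$ are the sign vectors on $\zero(c\bd)$ that extend to acyclic orientations of $X$.
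\end{theorem}

\begin{proof}
Let $A$ be empty, and let $E$ consist of the forms $c\mapsto(c\bd)_f$ for $f\in F$. Then $V=\R^n$ and $p=\chi^*_X$. Apply Theorem~\ref{thm:main} and Lemma~\ref{lem:signs}(b).
\end{proof}

\subsection{Modular Tension Reciprocity}

\begin{theorem}\label{thm:ten}
The function $\tau^*_X$ is a quasipolynomial, and $(-1)^\rho\tau^*_X(-k)$ counts the pairs $(\psi,\sigma)$ of a $\Z_k$-tension $\psi$ and an acyclic orientation $\sigma$ of $X\sm\supp(\psi)$. If $X$ has no loops, these $\sigma$ are the sign vectors on $\zero(\psi)$ that extend to acyclic orientations of $X$.
\end{theorem}

\begin{proof}
Let $B$ be a $\rho\times m$ matrix whose rows are a basis of the lattice generated by the rows of $\bd$. Let $A$ be empty, and let $E$ consist of the forms $c\mapsto(cB)_f$, so that $V=\R^\rho$. By Lemma~\ref{lem:tension}, the image of $c\mapsto cB$ is the set of tensions, both over $\R$ and over $\Z_k$. By~\eqref{eq:smith}, its fibers over $\Z_k$ have a common size $\gamma(k)$ that is positive, periodic and even as a function of $k$. Therefore $\tau^*_X=p/\gamma$, and by Lemma~\ref{lem:signs}(b) the number of pairs is $q/\gamma$. Divide the identity of Theorem~\ref{thm:main} by $\gamma(-k)=\gamma(k)$.
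\end{proof}

Taking $k=1$ in the three theorems leaves only the zero vector, and gives the following.

\begin{corollary}
The complex $X$ has $|\varphi^*_X(-1)|$ totally cyclic orientations and $|\chi^*_X(-1)|=|\tau^*_X(-1)|$ acyclic orientations.
\end{corollary}

\begin{remark}\label{rem:torsion}
The polytopes of \cite[\S5.2]{BBGM} count the vectors over $\Z_k$ orthogonal to all \emph{integer} flows. With torsion, these need not be $\Z_k$-tensions: for $\bd=[2]$ they form $\Z_k$, whereas the tensions form $2\Z_k$. Theorem~\ref{thm:ten} holds for this larger class as well. To see this, apply Theorem~\ref{thm:main} with $E$ the coordinate forms and $A$ the inner products with a basis of the integer flows. Then $V$ is the real tension space.
\end{remark}

\section{Integral Reciprocity}\label{sec:integral}

For graphs, integral reciprocity belongs to Beck and Zaslavsky's theory of inside-out polytopes~\cite{BZ}, which is also the method of \cite[\S4]{BBGM}. We obtain it from the induction of Section~\ref{sec:systems} by indexing the palette by its size. For $t=2k-1$, put
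\[
K_t=\{-k+1,\dots,k-1\}=\Z\cap[-t/2,t/2].
\]

\subsection{Lattice-Point Sums}

The following lemma supplies the base case; a reader willing to quote Ehrhart--Macdonald reciprocity can replace it by Remark~\ref{rem:EM}. The lemma is a half-open form of Ehrhart's theorem. Its proof combines summation one coordinate at a time, as in Sam and Woods~\cite{SW}, with a generic shift, as in Beck and Sottile~\cite{BSo}.

For a polytope $P\subseteq\R^D$, let $\Lambda(P)$ be the set of $x\in\Z^D$ such that
\[
x+(\delta,\delta^{1/2},\dots,\delta^{1/D})\in P\qquad\text{for all sufficiently small }\delta>0.
\]
This set lies in $P$ and contains every lattice point interior to $P$.

\begin{lemma}\label{lem:sum}
Let $P\subseteq\R^D$ be a rational polytope and $g$ a quasipolynomial on $\Z^{1+D}$. Then
\[
(\sgn t)^D\sum_{x\in\Lambda(tP)}g(t,x)
\]
agrees with a single quasipolynomial at all nonzero integers $t$.
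\end{lemma}

\begin{proof}
We use induction on $D$, the case $D=0$ being trivial. For small $\delta$, a shifted point stays strictly on one side of any given hyperplane. So the sum is additive when $P$ is cut by a rational hyperplane. Write $x=(y,z)$, with $z$ the last coordinate. The inequalities defining $P$ give lower and upper bounds on $z$ that are rational affine functions of $y$. After cutting along the hyperplanes where two lower bounds or two upper bounds agree, we may assume that
\[
P=\{(y,z): y\in Q,\ l(y)\le z\le u(y)\},
\]
where $Q$ is the projection of $P$. In particular $l\le u$ on $Q$.

Put $L=\lceil t\,l(y/t)\rceil$ and $U=\lceil t\,u(y/t)\rceil$, which are ceilings of rational linear forms in $(t,y)$. The shift of $z$ dominates that of $y$. Hence $(y,z)\in\Lambda(tP)$ if and only if $y\in\Lambda(tQ)$ and
\[
L\le z<U\quad\text{when }t>0,\qquad\qquad U\le z<L\quad\text{when }t<0.
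\]
Choose a quasipolynomial $G$ with $G(t,y,z+1)-G(t,y,z)=g(t,y,z)$. This is possible because $g$ is a sum of terms $g_0(t,y)\,\zeta^z\pi(z)$, with $g_0$ a quasipolynomial, $\zeta$ a root of unity and $\pi$ a polynomial, and because $\pi(z)\mapsto\zeta\pi(z+1)-\pi(z)$ maps $\C[z]$ onto itself. For $y\in\Lambda(tQ)$, the sum over $z$ telescopes to $(\sgn t)\,h(t,y)$, where
\[
h(t,y)=G(t,y,U)-G(t,y,L).
\]
For suitable $\mu$, on each coset of $\mu\Z^D$ the functions $L$ and $U$ are affine, and are constant modulo the period of $G$. So $h$ is a quasipolynomial. Our expression now equals $(\sgn t)^{D-1}\sum_{y\in\Lambda(tQ)}h(t,y)$, and the induction hypothesis applies.
\end{proof}

\subsection{Integral Colorings, Tensions and Flows}

\begin{theorem}\label{thm:int}
For positive odd $t$, let $p(t)$ and $q(t)$ be the numbers of proper and of signed solutions of a system $(A,E)$ over the palette $K_t\subseteq\Z$. Then $p$ agrees with a quasipolynomial, and $p(-t)=(-1)^{\dim V}q(t)$.
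\end{theorem}

\begin{proof}
The inductive step of Theorem~\ref{thm:main} does not depend on the palette, so we may assume that $E$ is empty and $p=q$. Let $D=\dim V$, identify $V$ with $\R^D$ by a basis of the lattice $V\cap\Z^N$, and put $P=V\cap[-\frac12,\frac12]^N$. The solutions are the lattice points of $tP=-tP$. Since $t$ is odd, they are all interior points. Therefore
\[
p(t)=|\Lambda(tP)|=|\Lambda(-tP)|,
\]
and Lemma~\ref{lem:sum} with $g=1$ gives the claim.
\end{proof}

\begin{remark}\label{rem:EM}
The Ehrhart--Macdonald theorem~\cite{Mac} says that the number of lattice points in $tP$, for a rational polytope $P$, is a quasipolynomial whose value at $-t$ is $(-1)^{\dim P}$ times the number of lattice points in the relative interior of $tP$. It can be used in place of Lemma~\ref{lem:sum} in the last line above.
\end{remark}

A \emph{$k$-coloring}, \emph{$k$-tension} or \emph{$k$-flow} is one over $\Z$ with entries in $K_{2k-1}$. An orientation $\ori$ is \emph{compatible} with a tension or flow $w$ if $\ori_fw_f\ge0$ for all $f$. It is compatible with a coloring $c$ if it is compatible with $c\bd$.

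\begin{corollary}\label{cor:int}
For every $X$, the functions $\chi_X$, $\tau_X$ and $\varphi_X$ are quasipolynomials. For $k\ge1$,
\begin{enumerate}[{\rm(a)}]
\item $(-1)^n\chi_X(1-k)$ counts the compatible pairs of a $k$-coloring and an acyclic orientation;
\item $(-1)^\rho\tau_X(1-k)$ counts the compatible pairs of a $k$-tension and an acyclic orientation;
\item $(-1)^{m-\rho}\varphi_X(1-k)$ counts the compatible pairs of a $k$-flow and a totally cyclic orientation.
\end{enumerate}
In particular, $X$ has $|\chi_X(0)|=|\tau_X(0)|$ acyclic and $|\varphi_X(0)|$ totally cyclic orientations.
\end{corollary}

\begin{proof}
Use the systems of Theorem~\ref{thm:color}, Remark~\ref{rem:torsion} and Theorem~\ref{thm:flow}, respectively. In each case the counting function is $k\mapsto p(2k-1)$. By Theorem~\ref{thm:int}, its value at $1-k$ is $(-1)^{\dim V}q(2k-1)$.

Given a signed solution $(x,\sigma)$, extend $\sigma$ to $\ori\in\{\pm1\}^E$ by the signs of the nonzero values $e(x)$. Since now $x\in V$, the point $x+\delta v$ realizes $\ori$ for $v\in C(\sigma)$ and small $\delta>0$. Conversely, a realizable $\ori$ with $\ori_e\,e(x)\ge0$ for all $e$ arises in this way from its restriction to $\{e:e(x)=0\}$. By Lemma~\ref{lem:signs} with $S=\emptyset$, signed solutions therefore correspond bijectively to the stated pairs.
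\end{proof}

\begin{remark}
Theorems 4.5, 4.8 and 4.11 of~\cite{BBGM} are printed with $-k$ in place of $1-k$, although the proof given there counts orientations by evaluating at $0$. The shift is necessary. A graph consisting of one edge has two acyclic orientations and $\chi_X(k)=(2k-1)(2k-2)$, so that $\chi_X(0)=2$ while $\chi_X(-1)=12$.
\end{remark}

\section{Further Directions}

The argument suggests two questions.

\begin{enumerate}
\item The inductive step is valid for every palette, so reciprocity for a family of palettes is decided by the systems with $E=\emptyset$. Which other natural families satisfy this base case?

\item Cao and Fu~\cite{CF} showed that inhomogeneous systems over $\Z_k$ are counted by quasipolynomials once $k$ is large. What do these quasipolynomials count at negative integers of small absolute value?
\end{enumerate}

\end{document}
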